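\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Frel}{\mathcal{F}_{**}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\lL}{\mathcal{L}^d}
\newcommand{\hH}{\mathcal{H}^{d-1}}
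\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsc}{\overset{*}{\rightharpoonup}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Small jumps, Cantor parts, and relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an integral representation for the sequential weak* relaxation to $\BV(\Omega;\R^m)$ of
\[
\Fcal[u]=\int_\Omega f(x,u(x),\nabla u(x))\dd x,\qquad u\in\W^{1,1}(\Omega;\R^m),
\]
where the Carath\'eodory integrand $f=f(x,y,A)$ has linear growth in $A$. It need not be quasiconvex or coercive, and it need not have a recession function. Besides growth bounds, we ask only that near each point $f/|A|$ be asymptotically continuous, as $|A|\to\infty$, in \emph{one} of the variables $x$ and $y$. The result contains the relaxation theorem of Rindler \& Shaw, and it applies to all integrands $f(x,A)$ and $f(y,A)$ obeying the growth bounds. The density of the Cantor part is obtained by differentiating the surface density at zero jump amplitude. The continuity hypothesis cannot be removed: we construct a continuous, coercive integrand, convex in $A$, whose relaxation is not an integral functional.
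\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $d\geq2$ and $m\geq1$, and consider the functional
\[
\Fcal[u]:=\int_\Omega f(x,u(x),\nabla u(x))\dd x,\qquad u\in\W^{1,1}(\Omega;\R^m),
\]
where $f$ grows linearly in its last argument. Minimising sequences can develop jumps and Cantor parts, so existence theory for $\Fcal$ is based on its sequential weak* relaxation
\[
\Frel[u]:=\inf\Bigl\{\liminf_{j\to\infty}\Fcal[u_j]\colon (u_j)_j\subset\W^{1,1}(\Omega;\R^m),\ u_j\wsc u\text{ in }\BV(\Omega;\R^m)\Bigr\}.
\]
This paper asks for which $f$ the relaxation is again an integral functional, and what its densities are. We write
\[
Du=\nabla u\,\lL+P_u\,|D^cu|+(u^+-u^-)\otimes n_u\,\hH\restrict\Jcal_u,\qquad P_u:=\frac{\mathrm{d}D^cu}{\mathrm{d}|D^cu|}.
\]
We also set $\ell_{x,y,A}(z):=y+A(z-x)$, and let $\jj_{x,y^-,y^+,\nu}(z)$ equal $y^+$ if $(z-x)\cdot\nu>0$ and $y^-$ otherwise.

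For quasiconvex $f$ the expected answer goes back to Ambrosio \& Dal Maso~\cite{AD} and Fonseca \& M\"uller~\cite{FM}. It is the functional
\begin{equation}\label{eqclassical}
\int_\Omega f(x,u,\nabla u)\dd x+\int_\Omega f^\#(x,u,P_u)\dd|D^cu|+\int_{\Jcal_u}K_f(x,u^-,u^+,n_u)\dd\hH,
\end{equation}
where $f^\#(x,y,A):=\limsup_{t\to\infty}t^{-1}f(x,y,tA)$ and
\[
K_f(x,y^-,y^+,\nu):=\inf_\varphi\frac1{\omega_{d-1}}\int_{\bB^d}f^\#(x,\varphi(z),\nabla\varphi(z))\dd z .
\]
The infimum is over the smooth bounded $\varphi\in\W^{1,1}(\bB^d;\R^m)$ with trace $\jj_{0,y^-,y^+,\nu}$. In~\cite{FM}, and later in Fonseca \& Leoni~\cite{FL}, this formula is derived for the $\Lp^1$-relaxation under conditions on the $(x,y)$-dependence of $f$ which are uniform in $A$. Rindler \& Shaw~\cite[Theorem~A]{RS}, extending the $u$-independent result of Kristensen \& Rindler~\cite{KR}, proved that $\Frel$ is given by~\eqref{eqclassical} under the following hypotheses. The integrand is Carath\'eodory and quasiconvex, the strong recession function
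\[
f^\infty(x,y,A):=\lim_{(x',y',A')\to(x,y,A),\ t\to\infty}t^{-1}f(x',y',tA')
\]
exists everywhere, and with $q:=d/(d-1)$,
\begin{equation}\label{eqRSgrowth}
-C(1+|y|^p+\phi(A))\leq f(x,y,A)\leq C(1+|y|^q+|A|)
\end{equation}
for some $p\in[1,q)$ and some continuous $\phi$ with $\phi(A)=o(|A|)$ at infinity. Their sequel~\cite{RS2} on the $\Lp^1$-relaxation also assumes quasiconvexity and the existence of $f^\infty$. The existence of $f^\infty$ forces $f/|A|$ to be continuous at $|A|=\infty$ in both $x$ and $y$.

A second line of work describes the densities by cell problems. The global method of Bouchitt\'e, Fonseca \& Mascarenhas~\cite{BFM} represents the bulk and jump parts of a coercive functional with no continuity assumption. For the Cantor part it requires uniform continuity under translations of both $x$ and $u$, as does its counterpart for functions of bounded deformation~\cite{CFV}. For functionals invariant under the addition of constants, the Cantor part has also been represented when the relaxed bulk density is independent of $x$ and further hypotheses hold; see Dal Maso \& Donati~\cite{DD} and the references there. More is known for scalar $u$, see Dal Maso~\cite{DM}, Bouchitt\'e \& Dal Maso~\cite{BD} and Amar, De Cicco \& Fusco~\cite{ADF}. For vector-valued $u$, we know of no earlier representation of the Cantor part even for a general quasiconvex $f(x,A)$ which is merely measurable in $x$.

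We show that continuity at infinity in either variable alone is enough. Our growth condition is that there exist $C>0$ and, for every $\eps>0$, a constant $C_\eps\geq0$ such that
\begin{equation}\label{eqgrowth}
-C_\eps-\eps(|y|^q+|A|)\leq f(x,y,A)\leq C(1+|y|^q+|A|).
\end{equation}
This is implied by~\eqref{eqRSgrowth}. The two \textbf{oscillations at infinity} of $f$ are
\begin{align*}
\osc_xf(x_0,y_0)&:=\limsup_{x,x'\to x_0,\ y\to y_0,\ |A|\to\infty}\frac{|f(x,y,A)-f(x',y,A)|}{|A|},\\
\osc_yf(x_0,y_0)&:=\limsup_{x\to x_0,\ y,y'\to y_0,\ |A|\to\infty}\frac{|f(x,y,A)-f(x,y',A)|}{|A|}.
\end{align*}
They are upper semicontinuous, so the set
\[
\Sigma_f:=\{\osc_xf>0\}\cap\{\osc_yf>0\}\subset\Omega\times\R^m
\]
on which neither vanishes is Borel.

For an integrand $e$ and a ball $B\Subset\Omega$, let
\[
\mm_e(v,B):=\inf\Bigl\{\int_Be(x,\varphi,\nabla\varphi)\dd x\colon\varphi\in\W^{1,1}(B;\R^m),\ \varphi=v\text{ on }\pd B\Bigr\}.
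\]
For $a\in\R^m$ and $|\nu|=1$ define
\begin{align*}
W_e(x,y,A)&:=\limsup_{r\to0}\frac{\mm_e(\ell_{x,y,A},B(x,r))}{\omega_dr^d},\\
g_e(x,y^-,y^+,\nu)&:=\limsup_{r\to0}\frac{\mm_e(\jj_{x,y^-,y^+,\nu},B(x,r))}{\omega_{d-1}r^{d-1}},\\
h_e(x,y,a\otimes\nu)&:=\limsup_{t\downarrow0}\frac1t\,g_e\Bigl(x,y-\frac t2a,y+\frac t2a,\nu\Bigr).
\end{align*}
The first two are the cell formulas of~\cite{BFM}. The third is the cost per unit amplitude of an infinitesimal jump. Finally, with $f_\rho:=f+\rho(|y|^q+|A|)$, put
\[
f^{\mathrm a}:=\inf_{\rho>0}W_{f_\rho},\qquad f^{\mathrm c}:=\inf_{\rho>0}h_{f_\rho},\qquad f^{\mathrm j}:=\inf_{\rho>0}g_{f_\rho}.
\]

\begin{alphtheorem}\label{thmA}
Let $f$ be a Carath\'eodory integrand satisfying~\eqref{eqgrowth}. Then $f^{\mathrm a}$, $f^{\mathrm c}$ and $f^{\mathrm j}$ are Borel functions, and
\begin{equation}\label{eqmain}
\Frel[u]=\int_\Omega f^{\mathrm a}(x,u,\nabla u)\dd x+\int_\Omega f^{\mathrm c}(x,u,P_u)\dd|D^cu|+\int_{\Jcal_u}f^{\mathrm j}(x,u^-,u^+,n_u)\dd\hH
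\end{equation}
holds in $[-\infty,\infty)$ for every $u\in\BV(\Omega;\R^m)$ such that $(x,u(x))\notin\Sigma_f$ for $|D^cu|$-almost every $x$. For all other $u\in\BV(\Omega;\R^m)$ the inequality ``$\leq$'' holds.

In particular, \eqref{eqmain} holds on all of $\BV(\Omega;\R^m)$ if at each point of $\Omega\times\R^m$ at least one of $\osc_xf$ and $\osc_yf$ vanishes.
\end{alphtheorem}

Thus~\eqref{eqgrowth} is the only condition needed for Carath\'eodory integrands of the form $f(x,A)$ or $f(y,A)$. By~\cite[Proposition~3.92]{AFP}, the formula also holds for all $u$ if $\Sigma_f\subset(N\times\R^m)\cup(\Omega\times N')$, where $N$ is $\sigma$-finite for $\hH$ and $\mathcal H^1(N')=0$.

When both oscillations vanish, the densities can be expressed through the quasiconvexification
\[
\Qc f(x,y,A):=\inf_{\varphi\in\Crm_c^\infty(\bB^d;\R^m)}\fint_{\bB^d}f(x,y,A+\nabla\varphi(z))\dd z.
\]

\begin{alphtheorem}\label{thmB}
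Let $f$ be a Carath\'eodory integrand satisfying~\eqref{eqgrowth}.
\begin{enumerate}[(i)]
\item Suppose that $\osc_xf\equiv\osc_yf\equiv0$. Then $f^{\mathrm a}(x,\cdot,\cdot)=\Qc f(x,\cdot,\cdot)$ for almost every $x$, and $f^{\mathrm c}=\inf_{\rho>0}(\Qc f_\rho)^\#$ on rank-one matrices. If $f$ is also quasiconvex, these densities are $f$ and $f^\#$.
\item Suppose that $f^\infty$ exists. Then, for every $u\in\BV(\Omega;\R^m)$,
\begin{align*}
\Frel[u]&=\int_\Omega\Qc f(x,u,\nabla u)\dd x+\int_\Omega\Qc(f^\infty)(x,u,P_u)\dd|D^cu|\\
&\qquad+\int_{\Jcal_u}K_f(x,u^-,u^+,n_u)\dd\hH.
\end{align*}
\end{enumerate}
\end{alphtheorem}

The theorem of Rindler \& Shaw is contained in the quasiconvex case of~(ii), and we do not use it in the proof. In~(i) the cell formula $f^{\mathrm j}$ cannot be replaced by $K_f$. Indeed, Example~\ref{exjump} shows that~\eqref{eqclassical} can fail for a quasiconvex $f(y,A)$ with $|f(y,A)-f(y',A)|\leq C|y-y'||A|$.

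The statement one would most like to have is a representation for every Carath\'eodory integrand satisfying~\eqref{eqgrowth}, possibly with other densities. This is false, already for scalar convex problems.

\begin{alphtheorem}\label{thmC}
Let $\Omega=(0,1)^d$, $d\geq2$ and $m\geq1$. There is a continuous $f\colon\overline\Omega\times\R^m\times\R^{m\times d}\to\R$, convex in $A$ and with $|A|\leq f(x,y,A)\leq2|A|$, such that no Borel functions $W$, $H$ bounded from below satisfy
\begin{equation}\label{eqnorep}
\Frel[u]=\int_\Omega W(x,u,\nabla u)\dd x+\int_\Omega H(x,u,P_u)\dd|D^cu|
\end{equation}
for all continuous $u\in\BV(\Omega;\R^m)$.
\end{alphtheorem}

We keep a lower bound in~\eqref{eqgrowth} because the examples in~\cite[Section~2]{RS} show that the classical formula fails without one. If $f\geq c|A|-C$ with $c>0$, then $\Frel$ is also the $\Lp^1$-relaxation. We make no claim about the $\Lp^1$-relaxation of non-coercive integrands.

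The bulk and jump terms in Theorem~\ref{thmA} are obtained by the method of~\cite{BFM}. What is new is the treatment of the Cantor term, which we compare directly with the jump term instead of blowing up. That the Cantor density should be the slope of the jump density at zero is familiar from homogeneous free discontinuity problems~\cite{BBB}, and the use of level sets comes from the scalar theory~\cite{DM,BD}. For the upper bound we use Alberti's Rank One Theorem to turn the Cantor part into many small jumps along the level sets of one component of $u$. This needs no continuity. For the lower bound we must instead assemble a jump out of pieces of the Cantor part, and there are two ways to do so. If $\osc_yf=0$, we stack many copies of a thin layer between two level sets. If $\osc_xf=0$, we slide the pieces of a one-dimensional slice together. The integrand of Theorem~\ref{thmC} obstructs both constructions.

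Section~\ref{secprelim} collects the facts we use and gives the two counterexamples. Section~\ref{seccell} treats cell problems for coercive integrands, and Section~\ref{seclower} proves the lower bound for the Cantor density. Section~\ref{secrecovery} proves the upper bound and deduces Theorems~\ref{thmA} and~\ref{thmB}.

\section{Preliminaries}\label{secprelim}

Balls $B(x,r)$ are open, $\bB^d$ is the unit ball of $\R^d$, and $\omega_k$ is the volume of the unit ball of $\R^k$. The standard basis vectors are $\ee_i$, matrices carry the Frobenius norm, and $|U|$ is the Lebesgue measure of $U$.

\subsection{Measure theory}\label{subsecmeasure}
We write $\mathrm d\sigma/\mathrm d\mu$ for the density of the $\mu$-absolutely continuous part of $\sigma$. We use the Besicovitch Differentiation Theorem and the Vitali--Besicovitch Covering Theorem, the latter in its form for arbitrary sets and outer measure~\cite[Sections~1.5 and~1.6]{EG}. One consequence is that an inequality between two finite positive measures on $\Omega$ holds for all Borel sets once it holds for all balls $B\Subset\Omega$ with rational centre and radius.

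On the line, measures can also be differentiated from one side. Let $\pi$ be a finite, positive, non-atomic measure on an interval and let $\sigma$ be a finite vector measure. For $\pi$-almost every $s$ we have $\pi((s,s'))>0$ whenever $s'>s$, and
\begin{equation}\label{eqonesided}
\lim_{s'\downarrow s}\frac{\sigma((s,s'))}{\pi((s,s'))}=\frac{\mathrm d\sigma}{\mathrm d\pi}(s).
\end{equation}
The same holds to the left of $s$.

\subsection{\texorpdfstring{$\BV$}{BV} functions}\label{subsecBV}
The facts below can be found in, or follow directly from, \cite[Chapter~3]{AFP}. A function $u\in\BV(\Omega;\R^m)$ is identified with its approximate limit wherever that exists, which is the case $|D^cu|$-almost everywhere. Boundary values are inner traces.

\emph{Traces.} Every trace on the boundary of a ball $B$ is attained by a $\W^{1,1}$ function. By the trace and Poincar\'e inequalities,
\begin{equation}\label{eqtrace}
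\int_{\pd B}|v|\dd\hH\leq C|Dv|(B)
\end{equation}
whenever $v$ has mean zero on $B$ or vanishes on at least half of $B$. Here $C$ does not depend on $B$. The blow-ups of $u$ converge strongly in $\BV$ at $\lL$-almost every $x\in\Omega$, and strictly at $\hH$-almost every $x\in\Jcal_u$. Since the trace is strictly continuous, at these points we have, respectively,
\begin{equation}\label{eqblowup}
\begin{aligned}
\int_{\pd B(x,r)}|u-\ell_{x,u(x),\nabla u(x)}|\dd\hH&=o(r^d),\\
\int_{\pd B(x,r)}|u-\jj_{x,u^-(x),u^+(x),n_u(x)}|\dd\hH&=o(r^{d-1}).
\end{aligned}
\end{equation}

\emph{Level sets.} For scalar $w\in\BV(\Omega)$, let $\nu_w:=\mathrm dDw/\mathrm d|Dw|$ and let $\Gamma_s$ be the reduced boundary of $\{w>s\}$ in $\Omega$. The coarea formula states that
\begin{equation}\label{eqcoarea}
\int_\Omega\phi\dd|Dw|=\int_\R\int_{\Gamma_s}\phi\dd\hH\dd s\qquad\text{for all Borel }\phi\geq0.
\end{equation}
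Almost every $s$ is a \emph{good level}, meaning that $\{w>s\}$ has finite perimeter in $\Omega$ and $D\one_{\{w>s\}}=\nu_w\,\hH\restrict\Gamma_s$. If $w$ is approximately continuous at $x\in\Gamma_s$, then $w(x)=s$.

\emph{Slices.} Write $x=(\xi,s)\in\R^{d-1}\times\R$ and $u_\xi(s):=u(\xi,s)$. For almost every $\xi$ the slice $u_\xi$ has bounded variation, and the approximate limits of $u$ and $u_\xi$ agree $|D^cu_\xi|$-almost everywhere. Moreover, by~\cite[Theorems~3.107 and~3.108]{AFP},
\begin{equation}\label{eqslicing}
(D^cu)\ee_d=\int\delta_\xi\otimes D^cu_\xi\dd\xi,\qquad|(D^cu)\ee_d|=\int\delta_\xi\otimes|D^cu_\xi|\dd\xi.
\end{equation}

\emph{Rank one.} Alberti's theorem~\cite{Al} states that $P_u$ has rank one $|D^cu|$-almost everywhere. Hence, if $w$ is a component of $u$, there is a Borel map $b\colon\Omega\to\R^m\setminus\{0\}$ such that
\begin{equation}\label{eqcomponent}
\frac{\mathrm dDu}{\mathrm d|D^cw|}=b\otimes\nu_w=|b|P_u,\qquad\frac{\mathrm d|D(u-aw)|}{\mathrm d|D^cw|}=|b-a|\qquad|D^cw|\text{-a.e.}
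\end{equation}
for each $a\in\R^m$. A property which holds $|D^cw|$-almost everywhere for every component $w$ holds $|D^cu|$-almost everywhere.

\subsection{Integrands}
A Carath\'eodory integrand is measurable in $x$ and continuous in $(y,A)$ for every $x$. If $f^\infty$ exists and continuity is known only for almost every $x$, one may replace $f$ by $f^\infty$ on the exceptional null set. This changes neither $\Fcal$ nor $f^\infty$.

Suppose that $f$ satisfies~\eqref{eqgrowth} and that $f^\infty$ exists. Then $f^\infty$ is continuous and $0\leq f^\infty\leq C|A|$. By compactness, for $x_0\in\Omega$, $\eps>0$ and a bounded set $Y\subset\R^m$, there are a ball $D\ni x_0$ and a constant $\Lambda$ such that
\begin{equation}\label{eqrecession}
|f(x,y,A)-f^\infty(x_0,y,A)|\leq\eps|A|+\Lambda\qquad\text{on }D\times Y\times\R^{m\times d}.
\end{equation}
In particular $\osc_xf\equiv\osc_yf\equiv0$.

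We now construct the integrand of Theorem~\ref{thmC}. It offers a discount along every vertical translate of the graph of the Cantor function, but a function which rises twice as fast cannot collect the discount twice.

\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{Step 1: The integrand.} Let $K\subset[0,1]$ be the middle-thirds Cantor set and $c$ the Cantor function. Let $G_j$ be the union of the $2^{j-1}$ gaps of $K$ of length $3^{-j}$. Choose $j_0$ with $\sum_{j\geq j_0}j2^{2-j}\leq1/4$ and set
\[
V_j:=\{s\in\R\colon\dist(s,j^{-1}\Z)<2^{1-j}\},\qquad V:=\bigcup_{j\geq j_0}V_j.
\]
The set $V$ is open and $1$-periodic, and $|V\cap[0,1]|\leq1/4$. For $j\geq j_0$, let $\chi_j\in\Crm(\R;[0,1])$ vanish outside $V_j$ and equal $1$ where $\dist(\cdot,j^{-1}\Z)\leq2^{-j}$. For $j<j_0$ let $\chi_j:=0$. Put $\chi(t,s):=\chi_j(s-c(t))$ for $t\in G_j$, and $\chi(t,s):=0$ for $t\in K$.

Since $3^{3/4}>2$, the function $\dist(\cdot,K)^{-1/4}$ is integrable on $(0,1)$. Let $M$ be a positive multiple of it with $\int_0^1M\leq1/4$, where $M=+\infty$ on $K$. Define
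\[
f(x,y,A):=|A|+\bigl(1-\chi(x_1,y_1)\bigr)\bigl(|A|-M(x_1)\bigr)^+.
\]
This is convex in $A$ and lies between $|A|$ and $2|A|$. It is continuous where $x_1\notin K$, and it equals $|A|$ in a neighbourhood of every point $(x,y,A)$ with $x_1\in K$. So $f$ is continuous. Moreover
\begin{equation}\label{eqexlower}
f(x,y,A)\geq\bigl(2-\one_V(y_1-c(x_1))\bigr)A_{11}-M(x_1).
\end{equation}
Let $u_{k,b}(x):=(kc(x_1)+b)\ee_1$. We claim that, for every $b\in\R$,
\begin{equation}\label{eqthreevalues}
\Frel[u_{0,b}]=0,\qquad\Frel[u_{1,b}]\leq1,\qquad\Frel[u_{2,b}]\geq5/2.
\end{equation}
The first assertion is clear.

\emph{Step 2: The upper bound.} Let $c_j$ be the continuous function with $c_j(0)=0$ which increases linearly by $2^{1-j}$ across each interval of $G_j$ and is constant between these intervals. Since $c=(2i-1)2^{-j}$ on the $i$th interval, $|c_j-c|\leq2^{-j}$ on $[0,1]$. The functions $u_j:=(c_j(x_1)+\lfloor jb\rfloor/j)\ee_1$ therefore converge weakly* to $u_{1,b}$. For $j\geq j_0$ we have $\chi(x_1,u_j\cdot\ee_1)=1$ wherever $\nabla u_j\neq0$, so $\Fcal[u_j]=1$.

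\emph{Step 3: The lower bound.} Let $\Psi(s):=\int_0^s\one_V$. For $v\in\W^{1,1}(0,1)$ and $0<t_1<t_2<1$,
\[
\int_{t_1}^{t_2}\one_V(v-c)\,v'\dd t=\bigl[\Psi(v-c)\bigr]_{t_1}^{t_2}+\int_{t_1}^{t_2}\one_V(v-c)\dd Dc\leq\bigl[\Psi(v-c)\bigr]_{t_1}^{t_2}+1.
\]
The equality follows from the chain rule for the continuous $\BV$ function $v-c$, on approximating $\one_V$ from below by continuous functions. Now let $u\in\W^{1,1}(\Omega;\R^m)$, and let $v$ be the restriction of $u\cdot\ee_1$ to a line parallel to $\ee_1$. By~\eqref{eqexlower} and $f\geq0$, for almost every such line the integral of $f(x,u,\nabla u)$ along it is at least
\[
\bigl[2v-\Psi(v-c)\bigr]_{t_1}^{t_2}-5/4.
\]
Given $u_j\wsc u_{2,b}$, pass to a subsequence which attains $\liminf_j\Fcal[u_j]$ and converges almost everywhere. On almost every line, let first $j\to\infty$, and then $t_1\to0$ and $t_2\to1$ through points of convergence. Fatou's Lemma gives
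\[
\liminf_{j\to\infty}\Fcal[u_j]\geq4-\bigl(\Psi(b+1)-\Psi(b)\bigr)-5/4\geq5/2.
\]

\emph{Step 4: Averaging over $b$.} Suppose that~\eqref{eqnorep} holds with $W,H\geq-N$. Let $\mu:=|Du_{1,0}|$, which is a probability measure, and put
\[
\widetilde W(x,s):=W(x,s\ee_1,0)+N\geq0,\qquad\widetilde H(x,s):=H(x,s\ee_1,\ee_1\otimes\ee_1)+N\geq0.
\]
For $k=0,1,2$ we then have
\[
I_k(b):=\Frel[u_{k,b}]+(1+k)N=\int_\Omega\widetilde W(x,kc(x_1)+b)\dd x+k\int_\Omega\widetilde H(x,kc(x_1)+b)\dd\mu.
\]
For $T>2$ let $X(T):=\int_\Omega\int_0^T\widetilde W\dd s\dd x$ and $Y(T):=\int_\Omega\int_0^T\widetilde H\dd s\dd\mu$. Since $0\leq c\leq1$, Tonelli's Theorem and~\eqref{eqthreevalues} give
\begin{gather*}
X(T)=\int_0^TI_0\dd b=NT,\qquad X(T)+Y(T)\leq\int_{-1}^TI_1\dd b\leq(1+2N)(T+1),\\
X(T)+2Y(T)\geq\int_0^{T-2}I_2\dd b\geq(5/2+3N)(T-2).
\end{gather*}
The first line yields $X(T)+2Y(T)\leq(2+3N)T+O(1)$. This contradicts the second line for large $T$.
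\end{proof}

The next example shows why the jump density in Theorem~\ref{thmB}(i) has to remain a cell formula. The way its quasiconvex function is obtained from a weak-type estimate is due to M\"uller~\cite{Mu}.

\begin{example}\label{exjump}
Let $\Omega=(-1,1)^2$ and $m=3$. There is a quasiconvex $f=f(y,A)$ with $0\leq f\leq C|A|$ and $|f(y,A)-f(y',A)|\leq C|y-y'||A|$ such that, for $u=\ee_3\one_{\{x_2>0\}}$, we have $\Frel[u]=0$ while~\eqref{eqclassical} is positive.
\end{example}

\begin{proof}
Let $\psi(A):=\min\{1,|A\ee_1\times A\ee_2|\}$ and $p_0:=\Qc(|\cdot|+\psi)$. The function $p_0$ is quasiconvex~\cite[Theorem~6.9]{Da} and satisfies $|A|\leq p_0(A)\leq|A|+\min\{1,|A|^2\}$.

We claim that $p_0(A)>|A|$ if $A$ has rank two. Otherwise there are $\varphi_k\in\Crm_c^\infty(\bB^2;\R^3)$ such that $X_k:=A+\nabla\varphi_k$ satisfies $\fint|X_k|\to|A|$ and $\fint\psi(X_k)\to0$. Let $\Pi$ be the orthogonal projection onto $A^\perp$. From $|\Pi X|^2\leq2|X|(|X|-X:A/|A|)$ and the Cauchy--Schwarz inequality, $\Pi\nabla\varphi_k\to0$ in $\Lp^1$. The operator $\Pi\nabla$ has injective symbol, because $\R A$ contains no rank-one matrix. So $\nabla\varphi_k$ is obtained from $\Pi\nabla\varphi_k$ by a $0$-homogeneous Fourier multiplier which is smooth away from the origin. Such multipliers are of weak type $(1,1)$, see~\cite[Chapters~II and~III]{St}. Hence $\nabla\varphi_k\to0$ in measure and $\fint\psi(X_k)\to\psi(A)>0$, a contradiction.

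Set $t_k:=2^{k^2}$, $s_k:=(t_kt_{k+1})^{1/2}$ and $p(A):=\sup_kt_kp_0(A/t_k)$. Then $p$ is quasiconvex, $|A|\leq p(A)\leq2|A|$ and $p^\#\geq p_0$. On the other hand,
\begin{equation}\label{eqgoodscales}
0\leq s_k^{-1}p(s_kA)-|A|\leq(1+|A|^2)(t_k/t_{k+1})^{1/2}.
\end{equation}
Let $N(y)$ be the matrix with columns $(-y_2,y_1,0)$ and $\ee_3$, and define
\[
G(y):=\frac{2\sqrt2\,N(y)}{2+|N(y)|^2},\qquad f(y,A):=\bigl(y_3(1-y_3)\bigr)^+\bigl(p(A)-G(y):A\bigr).
\]
We have $|G|\leq1$, with equality only on the cylinder $y_1^2+y_2^2=1$, where $G=N/|N|$ has rank two. Also $G$ is Lipschitz, does not depend on $y_3$, and tends to zero as $y_1^2+y_2^2\to\infty$. So $f$ has the stated bounds, and by compactness there is $c_0>0$ with $p_0(A)-G(y):A\geq c_0$ for all $y$ and all $|A|=1$. Therefore $f^\#(y,A)\geq c_0(y_3(1-y_3))^+|A|$. Integrating along the vertical chords of $\bB^2$ gives $K_f(x,0,\ee_3,\ee_2)\geq c_0/6$.

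Now take $\zeta\in\Crm_c^\infty(\R)$ with $\zeta=1$ on $[0,1]$ and let
\[
\Phi(x):=\bigl(\zeta(x_2)\cos x_1,\ \zeta(x_2)\sin x_1,\ \min\{x_2^+,1\}\bigr),\qquad u_k(x):=\Phi(s_kx).
\]
Then $u_k\wsc u$, and $f(u_k,\nabla u_k)$ vanishes outside the strip $0<x_2<1/s_k$. In this strip $u_k$ lies on the cylinder and $\nabla u_k=s_kN(u_k)$, so that $G(u_k):\nabla u_k=|\nabla u_k|$. By~\eqref{eqgoodscales}, $\Fcal[u_k]\to0$.
\end{proof}

\section{Cell problems}\label{seccell}

We call a Carath\'eodory integrand $e$ \textbf{coercive}, with constants $0<\alpha\leq\beta$, if for some $\kappa\in\{0,1\}$
\[
\alpha(\kappa|y|^q+|A|)\leq e(x,y,A)\leq\beta(1+\kappa|y|^q+|A|).
\]
From now on $e$ is such an integrand, and we write $\mm:=\mm_e$ and $E(\varphi,U):=\int_Ue(x,\varphi,\nabla\varphi)\dd x$. Constants denoted by $C$ depend only on $d$, $m$, $\alpha$ and $\beta$. Constants denoted by $\Lambda$ may depend on other fixed data as well. They will multiply Lebesgue measure, and so do not affect singular densities.

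For $U\subset\Omega$ open and $u\in\BV(U;\R^m)$, set
\[
\lambda_u(U):=\inf\Bigl\{\liminf_{j\to\infty}E(u_j,U)\colon u_j\in\W^{1,1}(U;\R^m),\ u_j\to u\text{ in }\Lp^1(U;\R^m)\Bigr\}.
\]
By diagonal arguments, the infimum is attained by some \emph{recovery sequence}, and $u\mapsto\lambda_u(U)$ is lower semicontinuous in $\Lp^1$. Everything below also applies with $\Omega$ replaced by a Lipschitz subdomain.

The results up to Corollary~\ref{corstructure} are an adaptation of~\cite{BFM}. We include the proofs because of the term $|y|^q$.

\subsection{Localisation and boundary values}

\begin{lemma}\label{lemmeasure}
For $u\in\BV(\Omega;\R^m)$, the set function $\lambda_u$ extends to a finite Borel measure on $\Omega$, and
\begin{equation}\label{eqbounds}
\alpha|Du|\leq\lambda_u\leq\beta\bigl((1+\kappa|u|^q)\lL+|Du|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On an open set $U$, the lower bound follows from the lower semicontinuity of the total variation. The upper bound follows by using smooth functions which converge to $u$ strictly and in $\Lp^q(U)$. Clearly $\lambda_u$ is increasing, and superadditive on disjoint open sets. We claim that
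\begin{equation}\label{eqfundamental}
\lambda_u(U'\cup V)\leq\lambda_u(U)+\lambda_u(V)\qquad\text{for open sets }U'\Subset U\text{ and }V.
\end{equation}
Let $(u_j)_j$ and $(v_j)_j$ be recovery sequences on $U$ and $V$. Choose $\eta_1,\dots,\eta_N\in\Crm_c^\infty(U;[0,1])$, equal to $1$ on $U'$, such that the sets $S_k:=V\cap\{0<\eta_k<1\}$ are disjoint. Then
\begin{align*}
E(\eta_ku_j+(1-\eta_k)v_j,U'\cup V)&\leq E(u_j,U)+E(v_j,V)+\beta\|\nabla\eta_k\|_\infty\|u_j-v_j\|_{\Lp^1(U\cap V)}\\
&\qquad+C\bigl(|S_k|+E(u_j,S_k)+E(v_j,S_k)\bigr).
\end{align*}
For each $j$, some choice of $k$ makes the last line $O(1/N)$, uniformly in $j$. Letting $j\to\infty$ and then $N\to\infty$ proves~\eqref{eqfundamental}.

If $Z$ is compact and $Z\subset U'\Subset U''\Subset U$, then~\eqref{eqfundamental} gives $\lambda_u(U)\leq\lambda_u(U'')+\lambda_u(U\setminus Z)$. By the upper bound, the last term is small for suitable $Z$. So $\lambda_u$ is inner regular, and then subadditive by~\eqref{eqfundamental}. The De Giorgi--Letta criterion~\cite[Theorem~1.53]{AFP} now applies.
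\end{proof}

\begin{lemma}\label{lemboundary}
Let $B=B(x,r)\Subset\Omega$ and $v,w\in\BV(B;\R^m)$. Then:
\begin{enumerate}[(i)]
\item $|\mm(v,B)-\mm(w,B)|\leq\beta\int_{\pd B}|v-w|\dd\hH$;
\item $\mm(v,B(x,s))\to\mm(v,B)$ as $s\uparrow r$;
\item $\mm(v,B)\leq\lambda_v(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be admissible for $\mm(w,B)$, let $\psi\in\W^{1,1}(B;\R^m)$ have trace $v-w$, and let $\eta_k:=(1-k\dist(\cdot,\pd B))^+$. Then $\varphi+\eta_k\psi$ is admissible for $\mm(v,B)$, and
\[
E(\varphi+\eta_k\psi,B)\leq E(\varphi,B)+\beta k\int_{\{\eta_k>0\}}|\psi|\dd x+o(1).
\]
The middle term tends to $\beta\int_{\pd B}|v-w|\dd\hH$ as $k\to\infty$.

(ii) Write $B_s:=B(x,s)$ and let $\varphi$ be admissible for $\mm(v,B)$. Since $v-\varphi$ has zero trace on $\pd B$, we have $\int_{\pd B_s}|v-\varphi|\dd\hH\to0$ as $s\uparrow r$. By~(i),
\begin{gather*}
\mm(v,B_s)\leq\mm(\varphi,B_s)+o(1)\leq E(\varphi,B)+o(1),\\
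\mm(v,B)\leq\mm(\varphi,B_s)+E(\varphi,B\setminus B_s)\leq\mm(v,B_s)+o(1).
\end{gather*}
As $\varphi$ is arbitrary, (ii) follows.

(iii) Let $(v_j)_j$ be a recovery sequence on $B$. Along a subsequence, $v_j\to v$ in $\Lp^1(\pd B_s)$ for almost every $s<r$. For such $s$, (i) gives $\mm(v,B_s)=\lim_j\mm(v_j,B_s)\leq\lambda_v(B)$. Now use~(ii).
\end{proof}

We record some properties of the densities. Since $g_e(x,y^-,y^+,\nu)=g_e(x,y^+,y^-,-\nu)$, the function $h_e(x,y,\cdot)$ is well defined on matrices of rank at most one. It is non-negative and positively $1$-homogeneous. We have $g_e(x,y,y,\nu)=0$, and Lemma~\ref{lemboundary}(i) gives
\begin{align}
|g_e(x,y^-,y^+,\nu)-g_e(x,z^-,z^+,\nu')|&\leq C\bigl(|y^--z^-|+|y^+-z^+|+|y^+-y^-||\nu-\nu'|\bigr),\label{eqglip}\\
|h_e(x,y,a\otimes\nu)-h_e(x,y,a'\otimes\nu')|&\leq C\bigl(|a-a'|+|a||\nu-\nu'|\bigr).\label{eqhlip}
\end{align}

For fixed $r$ and $\varphi\in\W^{1,1}(B(0,r);\R^m)$, the map $x\mapsto E(\varphi(\cdot-x),B(x,r))$ is continuous. This follows from the continuity of translations in $\Lp^q$ and $\Lp^1$ and Vitali's Convergence Theorem. Taking the infimum over $\varphi$ and using Lemma~\ref{lemboundary}(i), we see that $\mm(v(\cdot-x),B(x,r))$ is jointly upper semicontinuous in $x$ and the trace of $v$. By Lemma~\ref{lemboundary}(ii) and~\eqref{eqglip}, the upper limits defining $W_e$, $g_e$ and $h_e$ can be taken along rational $r$ and $t$. So these three functions are Borel.

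\subsection{The bulk and jump densities}

\begin{proposition}\label{propglobal}
Let $u\in\BV(\Omega;\R^m)$ and let $\mu$ be a finite positive measure on $\Omega$. Then
\[
\frac{\mathrm d\lambda_u}{\mathrm d\mu}(x)=\lim_{r\to0}\frac{\mm(u,B(x,r))}{\mu(B(x,r))}\qquad\text{for $\mu$-almost every }x.
\]
\end{proposition}

\begin{proof}
For $\eps>0$, let $Z$ be the set of points which are centres of arbitrarily small balls $B$ with
\begin{equation}\label{eqgain}
\mm(u,B)<\lambda_u(B)-\eps\mu(B).
\end{equation}
By Lemma~\ref{lemboundary}(iii), it suffices to show that the outer measure $\mu^*(Z)$ is zero. All terms in~\eqref{eqgain} are left-continuous in the radius, so we may restrict to balls with $(\mu+|Du|)(\pd B)=0$.

Given $\delta>0$, the covering theorem provides finitely many such balls $B_i$ with disjoint closures, radii less than $\delta$, and $\sum_i\mu(B_i)\geq\mu^*(Z)/2$. Choose $\varphi_i$ admissible for $\mm(u,B_i)$ with $E(\varphi_i,B_i)<\lambda_u(B_i)-\eps\mu(B_i)$. Let $u_\delta$ equal $\varphi_i$ on $B_i$ and $u$ elsewhere. Then $Du_\delta$ does not charge the spheres $\pd B_i$, so Lemma~\ref{lemmeasure} gives
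\[
\lambda_{u_\delta}(\Omega)\leq\lambda_u(\Omega)-\eps\mu^*(Z)/2.
\]
By the Poincar\'e inequality and coercivity,
\[
\|u_\delta-u\|_{\Lp^1}\leq C\delta\sum_i|D(\varphi_i-u)|(B_i)\leq C\delta\lambda_u(\Omega).
\]
Letting $\delta\to0$ and using lower semicontinuity, we obtain $\mu^*(Z)=0$.
\end{proof}

\begin{corollary}\label{corstructure}
For $u\in\BV(\Omega;\R^m)$ and $\theta_u:=\mathrm d\lambda_u/\mathrm d|D^cu|$,
\[
\lambda_u=W_e(x,u,\nabla u)\,\lL+\theta_u\,|D^cu|+g_e(x,u^-,u^+,n_u)\,\hH\restrict\Jcal_u.
\]
\end{corollary}

\begin{proof}
By~\eqref{eqbounds}, $\lambda_u\ll\lL+|Du|$. Apply Proposition~\ref{propglobal} with $\mu=\lL$ and with $\mu=|Du|\restrict\Jcal_u$. In the second case, $\mu(B(x,r))/(\omega_{d-1}r^{d-1})\to|u^+(x)-u^-(x)|$ for $\hH$-almost every $x\in\Jcal_u$. By Lemma~\ref{lemboundary}(i) and~\eqref{eqblowup}, the boundary values of $u$ can be replaced by those of its blow-up.
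\end{proof}

It remains to identify $\theta_u$. The next two subsections provide the tools for localising this problem in the $y$ variable.

\subsection{Locality on Borel sets}

\begin{lemma}\label{lemlocality}
Let $u,v\in\BV(\Omega;\R^m)$.
\begin{enumerate}[(i)]
\item If $e$ does not depend on $y$, then $|\lambda_u-\lambda_v|\leq C|Du-Dv|$ as measures.
\item Let $v=T\circ u$, where $T\in\Crm^1(\R^m;\R^m)$ is Lipschitz and equals the identity on an open set $O$. Let $Z$ be the set of points at which $u$ has an approximate limit lying in $O$. Then $Du\restrict Z=Dv\restrict Z$ and $\lambda_u\restrict Z=\lambda_v\restrict Z$. In particular, $(u,P_u,\theta_u)=(v,P_v,\theta_v)$ holds $|D^cu|$-almost everywhere on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu:=\lL+|Du|+|Dv|$. In case~(i), adding a constant to $v$ does not change $\mm(v,B)$. So Lemma~\ref{lemboundary}(i) and~\eqref{eqtrace} give
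\begin{equation}\label{eqmlip}
|\mm(u,B)-\mm(v,B)|\leq C|Du-Dv|(B)
\end{equation}
for all balls $B\Subset\Omega$. Divide by $\mu(B)$ and apply Proposition~\ref{propglobal}.

In case~(ii), the chain rule gives $|Du-Dv|(Z)=0$. The set $\{u=v\}$ has density one at each $x\in Z$, so~\eqref{eqmlip} holds for all small balls centred at $x$, again by~\eqref{eqtrace}. Its right-hand side is $o(\mu(B))$ for $\mu$-almost every $x\in Z$, and we conclude as before.
\end{proof}

\subsection{Truncation and comparison}
The following lemma is the usual averaging argument of De Giorgi.

\begin{lemma}\label{lemtruncation}
For each $\eps>0$ there is $L=L(\eps,\alpha,\beta)\geq1$ with the following property. Given $y_0\in\R^m$, $R>0$, an open set $U\subset\Omega$ and $\varphi\in\W^{1,1}(U;\R^m)$, there is a smooth map $T\colon\R^m\to B(y_0,LR)$, equal to the identity on $B(y_0,R)$, such that
\[
E(T\circ\varphi,U)\leq(1+\eps)E(\varphi,U)+\Lambda\,\bigl|\{|\varphi-y_0|>R\}\bigr|.
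\]
The Lipschitz constant of $T$ is bounded by an absolute constant, and $\Lambda=\beta(1+(|y_0|+LR)^q)$.
\end{lemma}

\begin{proof}
Fix a smooth $\psi\colon[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. For $k=0,\dots,N-1$ let
\[
T_k(y):=y_0+\psi\Bigl(\frac{|y-y_0|}{2^kR}\Bigr)(y-y_0).
\]
These maps have a common Lipschitz constant $C_0$ and take values in $B(y_0,LR)$, where $L:=2^N$. With $S_k:=\{2^kR<|\varphi-y_0|<2^{k+1}R\}$, we have
\[
E(T_k\circ\varphi,U)\leq E(\varphi,U)+\frac{\beta C_0}\alpha E(\varphi,S_k)+\Lambda\,\bigl|\{|\varphi-y_0|>R\}\bigr|.
\]
The sets $S_k$ are disjoint, so for $N\geq\beta C_0/(\alpha\eps)$ one of the $T_k$ has the required property.
\end{proof}

\begin{lemma}\label{lemcomparison}
Let $e$ and $e'$ be coercive with constants $\alpha,\beta$, and let $\lambda'$ be the relaxed energy of $e'$. Let $\eps$ and $L$ be as in Lemma~\ref{lemtruncation}, let $D\subset\Omega$ be open, and suppose that
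\[
e\leq e'+\eps\alpha|A|+\Lambda\qquad\text{on }D\times B(y_0,LR)\times\R^{m\times d}.
\]
\begin{enumerate}[(i)]
\item If $U\subset D$ is open and $v\in\BV(U;\R^m)$ satisfies $|v-y_0|\leq R/2$, then
\[
\lambda_v(U)\leq(1+\eps)^2\lambda_v'(U)+\Lambda|U|.
\]
\item For $x\in D$ and $y,y^\pm\in B(y_0,R)$, we have
\[
g_e(x,y^-,y^+,\cdot)\leq(1+\eps)^2g_{e'}(x,y^-,y^+,\cdot),\qquad h_e(x,y,\cdot)\leq(1+\eps)^2h_{e'}(x,y,\cdot).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis gives $e\leq(1+\eps)e'+\Lambda$ on the stated set. For $\varphi\in\W^{1,1}(U;\R^m)$, choose $T$ by applying Lemma~\ref{lemtruncation} to $e'$. Then, with $\Lambda'$ independent of $\varphi$ and $U$,
\[
E(T\circ\varphi,U)\leq(1+\eps)^2\int_Ue'(x,\varphi,\nabla\varphi)\dd x+\Lambda|U|+\Lambda'\bigl|\{|\varphi-y_0|>R\}\bigr|.
\]
For~(i), let $\varphi$ run through a recovery sequence for $\lambda'_v(U)$. The last term tends to zero. The truncated functions still converge to $v$, since $T\circ v=v$ and the maps $T$ are uniformly Lipschitz. For~(ii), let $\varphi$ be admissible for $\mm_{e'}(\jj_{x,y^-,y^+,\nu},B(x,r))$. Then $T\circ\varphi$ has the same trace as $\varphi$, and the last two terms are $O(r^d)$. This proves the claim for $g$, and the claim for $h$ follows.
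\end{proof}

\section{Lower bounds for the Cantor density}\label{seclower}

In this section we prove that $\theta_u\geq h_e(x,u,P_u)$ away from $\Sigma_e$. We first treat two model situations, one for each of the oscillations.

\subsection{Stacking level sets}
Here $e=e(x,A)$ does not depend on $y$. No convexity is assumed. Nevertheless, the Lebesgue-singular part $\lambda_u^s$ of $\lambda_u$ is subadditive in $u$, because two concentrations can be produced on widely separated scales.

\begin{lemma}\label{lemsubadditive}
If $e$ does not depend on $y$, then $\lambda^s_{u+v}\leq\lambda^s_u+\lambda^s_v$ for all $u,v\in\BV(\Omega;\R^m)$.
\end{lemma}

\begin{proof}
Let $B\Subset\Omega$ be a ball and $\varphi\in\W^{1,1}(B;\R^m)$. We apply Lemma~\ref{lemlocality}(i) twice on $B$. Comparing $\varphi+v$ with $v$ shows that $\lambda^s_{\varphi+v}=\lambda^s_v$. Comparing it with $\varphi$ shows that the absolutely continuous part of $\lambda_{\varphi+v}$ is at most $\lambda_\varphi+C|\nabla v|\lL$. Hence
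\[
\lambda_{\varphi+v}(B)\leq E(\varphi,B)+\lambda_v^s(B)+C\int_B|\nabla v|\dd x.
\]
Let $\varphi$ run through a recovery sequence for $\lambda_u(B)$ and use lower semicontinuity. Since $B$ is arbitrary, $\lambda_{u+v}\leq\lambda_u+\lambda_v^s+C|\nabla v|\lL$ as measures. Now take singular parts.
\end{proof}

\begin{proposition}\label{propstack}
If $e$ does not depend on $y$ and $u\in\BV(\Omega;\R^m)$, then $h_e(x,u,P_u)\leq\theta_u$ holds $|D^cu|$-almost everywhere.
\end{proposition}

\begin{proof}
In this case $g_e$ depends on $y^\pm$ only through $y^+-y^-$, and $h_e$ does not depend on $y$. Let $w$ be a component of $u$ and let $a\in\mathbb Q^m\setminus\{0\}$. Choose a Lebesgue-null Borel set $S$, consisting of approximate continuity points of $w$, with $|Dw|\restrict S=|D^cw|$. Define
\[
\Theta:=\frac{\mathrm d\lambda_{aw}}{\mathrm d|D^cw|}\quad\text{on }S,\qquad\Theta:=\beta|a|\quad\text{on }\Omega\setminus S.
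\]

\emph{Step 1: Thin layers.} For $s\in\R$ and $\delta>0$ let $w_{s,\delta}:=\min\{(w-s)^+,\delta\}$. By the coarea formula, $Dw_{s,\delta}$ agrees with $Dw$ on $S\cap\{s<w<s+\delta\}$ and vanishes on the rest of $S$. Lemma~\ref{lemlocality}(i) and~\eqref{eqbounds} therefore give $\lambda_{aw_{s,\delta}}=\Theta|Dw_{s,\delta}|$ on $S$. Using Lemma~\ref{lemsubadditive} on $S$ and~\eqref{eqbounds} off $S$, we obtain for every $N\in\mathbb N$
\begin{equation}\label{eqstack}
\lambda_{Naw_{s,\delta}}\leq N\Theta\,|Dw_{s,\delta}|+\beta\lL.
\end{equation}

\emph{Step 2: Passing to a jump.} Let $s$ be a good level which is a Lebesgue point of $\sigma\mapsto\int_{B\cap\Gamma_\sigma}\Theta\dd\hH$ for every rational ball $B\Subset\Omega$. Almost every $s$ has these properties. For $t>0$, we have $Nw_{s,t/N}\to t\one_{\{w>s\}}$ in $\Lp^1$ as $N\to\infty$. Lower semicontinuity, \eqref{eqstack} and the coarea formula yield
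\begin{align*}
\lambda_{ta\one_{\{w>s\}}}(B)&\leq\lim_{N\to\infty}N\int_s^{s+t/N}\int_{B\cap\Gamma_\sigma}\Theta\dd\hH\dd\sigma+\beta|B|\\
&=t\int_{B\cap\Gamma_s}\Theta\dd\hH+\beta|B|.
\end{align*}
This extends from rational balls to Borel sets. By Corollary~\ref{corstructure},
\[
g_e(x,0,ta,\nu_w(x))\leq t\,\Theta(x)\qquad\text{for $\hH$-almost every }x\in\Gamma_s.
\]
By~\eqref{eqcoarea}, the same inequality holds at $|Dw|$-almost every $x$ for all rational $t>0$, and then for all $t>0$ by~\eqref{eqglip}. Thus $h_e(x,0,a\otimes\nu_w)\leq\Theta$ holds $|Dw|$-almost everywhere.

\emph{Step 3: Returning to $u$.} Let $b$ be as in~\eqref{eqcomponent}. By Lemma~\ref{lemlocality}(i),
\[
h_e(x,u,a\otimes\nu_w)\leq\Theta\leq\frac{\mathrm d\lambda_u}{\mathrm d|D^cw|}+C|b-a|=|b|\theta_u+C|b-a|\qquad|D^cw|\text{-a.e.}
\]
Outside a single null set this holds for all $a\in\mathbb Q^m\setminus\{0\}$. Let $a\to b(x)$, use~\eqref{eqhlip}, and divide by $|b(x)|$. Since $w$ was an arbitrary component of $u$, the proof is complete.
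\end{proof}

\subsection{Compressing slices}
Now $e$ may depend on $y$ in any way, but translations in $x$ are assumed to have a controlled cost.

\begin{proposition}\label{propslide}
Let $D\Subset\Omega$ be a ball and let $v\in\BV(\Omega;\R^m)$ be bounded. Suppose that there are constants $k$ and $\Lambda$ such that
\begin{equation}\label{eqtranslation}
\lambda_{v(\cdot-\tau)}(U+\tau)\leq k\lambda_v(U)+\Lambda|U|
\end{equation}
whenever $U$ and $U+\tau$ are open subsets of $D$. Then $h_e(x,v,P_v)\leq k\theta_v$ holds $|D^cv|$-almost everywhere in $D$.
\end{proposition}

\begin{proof}
Fix a unit vector $n$ and use orthonormal coordinates $x=(\xi,s)$ in which $n=\ee_d$. Fix an open box $Q\times I\subset D$, and on it consider the measure
\[
\sigma:=k\lambda_v+\Lambda\lL+\beta\sum_{i<d}|D_iv|.
\]
Disintegrate $\sigma$ over $Q$ and keep only the absolutely continuous part of its marginal. This gives finite measures $\sigma_\xi$ on $I$ with
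\begin{equation}\label{eqdisintegration}
\int_Q\delta_\xi\otimes\sigma_\xi\dd\xi\leq\sigma.
\end{equation}
Let $Q_\eta$ be the open cube in $\R^{d-1}$ with centre $\xi$ and side $\eta$. By Lebesgue's Differentiation Theorem, for almost every $\xi$ we have, as $\eta\to0$,
\begin{equation}\label{eqgoodline}
\frac{\sigma(Q_\eta\times J)}{\eta^{d-1}}\to\sigma_\xi(J),\qquad\fint_{Q_\eta}\|v_{\xi'}-v_\xi\|_{\Lp^1(I)}\dd\xi'\to0,
\end{equation}
for every open interval $J\subset I$ with rational endpoints. Fix such a $\xi$ for which $\gamma:=v_\xi$ lies in $\BV(I;\R^m)$. We regard functions of $s$ as functions on $\R^d$ which are constant in the other variables.

\emph{Step 1: The energy of a slice.} Let $J$ be a rational interval, let $\tau\in\R$, and let $B'\subset\R^{d-1}$ be a ball with $B'\times(J+\tau)\Subset D$. We claim that
\begin{equation}\label{eqsliceenergy}
\lambda_{\gamma(\cdot-\tau)}\bigl(B'\times(J+\tau)\bigr)\leq\mathcal L^{d-1}(B')\,\sigma_\xi(J).
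\end{equation}
Restrict $v$ to the column $Q_\eta\times J$, extend it $\eta$-periodically in the first $d-1$ variables, and translate it by $\tau n$. Call the result $v^\eta$. By~\eqref{eqgoodline}, $v^\eta\to\gamma(\cdot-\tau)$ in $\Lp^1(B'\times(J+\tau))$.

This cylinder meets $(\mathcal L^{d-1}(B')+o(1))\eta^{1-d}$ translated columns, and for small $\eta$ they all lie in $D$. Inside each column we estimate $\lambda_{v^\eta}$ by~\eqref{eqtranslation}. Across a face orthogonal to $\ee_i$, $i<d$, the jump of $v^\eta$ is the difference of the traces of $v$ on two opposite faces of $Q_\eta\times J$. Its $\Lp^1$ norm is at most $|D_iv|(Q_\eta\times J)$. Assign $d-1$ faces to each column, one for each $i$. By~\eqref{eqbounds}, a column together with these faces contributes at most $\sigma(Q_\eta\times J)$ to $\lambda_{v^\eta}$. Now~\eqref{eqsliceenergy} follows from~\eqref{eqgoodline} and lower semicontinuity.

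\emph{Step 2: Closing the gaps.} We claim that, for all $s_1<s_2$ in $I$ and every $\bar x=(\bar\xi,\bar s)\in D$,
\begin{equation}\label{eqchord}
g_e\bigl(\bar x,\gamma(s_1+),\gamma(s_2-),n\bigr)\leq\sigma_\xi((s_1,s_2))+\beta\int_{s_1}^{s_2}|\gamma'|\dd s,
\end{equation}
where $\gamma'$ is the density of the absolutely continuous part of $D\gamma$.

Let $\delta>0$. The singular part $D^s\gamma$ is carried by a Lebesgue-null set. So there are open rational intervals $J_1,\dots,J_N\Subset(s_1,s_2)$, with disjoint closures and listed from left to right, such that
\[
\sum_i|J_i|<\delta,\qquad|D^s\gamma|\Bigl((s_1,s_2)\setminus\bigcup_iJ_i\Bigr)<\delta.
\]
Define $\gamma_\delta$ on $\R$ as follows. It equals $\gamma(s_1+)$ to the left of $\bar s$. It then runs through translates of $\gamma|_{J_1},\dots,\gamma|_{J_N}$, placed end to end. After that it equals $\gamma(s_2-)$. The jumps at the $N+1$ junctions have total size at most
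\[
|D\gamma|\Bigl((s_1,s_2)\setminus\bigcup_iJ_i\Bigr)\leq\delta+\int_{s_1}^{s_2}|\gamma'|\dd s.
\]
Let $r$ be so small that $Z:=\{|\xi'-\bar\xi|<r\}\times(\bar s-r,\bar s+r)\Subset D$, and let $\delta<r$. We use~\eqref{eqsliceenergy} on the translated intervals, and~\eqref{eqbounds} at the junctions and where $\gamma_\delta$ is constant. This gives
\[
\lambda_{\gamma_\delta}(Z)\leq\omega_{d-1}r^{d-1}\Bigl(\sigma_\xi((s_1,s_2))+\beta\delta+\beta\int_{s_1}^{s_2}|\gamma'|\dd s\Bigr)+O(r^d),
\]
uniformly in $\delta$. As $\delta\to0$, the functions $\gamma_\delta$ converge in $\Lp^1(Z)$ to $\jj:=\jj_{\bar x,\gamma(s_1+),\gamma(s_2-),n}$. By Lemma~\ref{lemboundary}(iii) and lower semicontinuity,
\[
\mm(\jj,B(\bar x,r))\leq\lambda_\jj(Z)\leq\liminf_{\delta\to0}\lambda_{\gamma_\delta}(Z).
\]
Dividing by $\omega_{d-1}r^{d-1}$ and letting $r\to0$ proves~\eqref{eqchord}.

\emph{Step 3: Differentiation.} Let $\pi:=|D^c\gamma|$ and $p:=\mathrm dD\gamma/\mathrm d\pi$. Take a point $s$ which is not an atom of $D\gamma$ or $\sigma_\xi$, and at which~\eqref{eqonesided} holds from both sides for $D\gamma$, $\sigma_\xi$ and $|\gamma'|\mathcal L^1$, the last with limit zero. This is true of $\pi$-almost every $s$. Since $\pi$ is non-atomic, for each small $t>0$ there are $s_1<s<s_2$ with $\pi((s_1,s))=\pi((s,s_2))=t/2$. As $t\to0$ we have $s_1,s_2\to s$ and
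\[
\gamma(s_1+)=\gamma(s)-\tfrac t2p(s)+o(t),\qquad\gamma(s_2-)=\gamma(s)+\tfrac t2p(s)+o(t).
\]
Apply~\eqref{eqchord} with $\bar x=(\xi,s)$, divide by $t$ and use~\eqref{eqglip}. We obtain
\[
h_e\bigl((\xi,s),\gamma(s),p(s)\otimes n\bigr)\leq\frac{\mathrm d\sigma_\xi}{\mathrm d\pi}(s)\qquad\text{for $\pi$-almost every }s.
\]
Now integrate with respect to $\pi$ and $\xi$. By~\eqref{eqslicing}, \eqref{eqdisintegration} and the homogeneity of $h_e$,
\[
h_e\bigl(x,v,(P_vn)\otimes n\bigr)\,|D^cv|\leq\sigma\qquad\text{as measures on }Q\times I.
\]
Countably many boxes cover $D$, so differentiating with respect to $|D^cv|$ gives
\[
h_e\bigl(x,v,(P_vn)\otimes n\bigr)\leq k\theta_v+C\,|P_v-(P_vn)\otimes n|\qquad|D^cv|\text{-a.e.\ in }D.
\]
Outside a single null set, this holds for all $n$ in a countable dense subset of the sphere, and $P_v(x)=a\otimes\nu$ with $|\nu|=1$. Let $n\to\nu$ and use~\eqref{eqhlip}.
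\end{proof}

\subsection{The general case}

\begin{theorem}\label{thmlower}
Let $e$ be coercive and $u\in\BV(\Omega;\R^m)$. Then $h_e(x,u,P_u)\leq\theta_u$ at $|D^cu|$-almost every $x$ with $(x,u(x))\notin\Sigma_e$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. We show that each $(x_0,y_0)\notin\Sigma_e$ has an open neighbourhood $D\times O$ such that
\begin{equation}\label{eqlocalclaim}
h_e(x,u,P_u)\leq(1+\eps)^4\theta_u\qquad\text{for $|D^cu|$-a.e.\ $x\in D$ with }u(x)\in O.
\end{equation}
Countably many of these neighbourhoods cover the complement of $\Sigma_e$, so the theorem follows on letting $\eps\to0$ along a sequence.

Enlarge $\beta$ so that $e'(x,A):=e(x,y_0,A)$ is also coercive with constants $\alpha,\beta$, and let $L=L(\eps,\alpha,\beta)$. Below we choose a ball $D\Subset\Omega$ around $x_0$ and a radius $R>0$. We then set $O:=B(y_0,R/4)$ and $v:=T\circ u$, where $T\colon\R^m\to B(y_0,R/2)$ is smooth, Lipschitz and equal to the identity on $O$. By Lemma~\ref{lemlocality}(ii), it is enough to prove the inequality in~\eqref{eqlocalclaim} for $v$, at $|D^cv|$-almost every point of $D$.

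Suppose first that $\osc_ye(x_0,y_0)=0$. Since $e$ is locally bounded, we can choose $D$, $R$ and $\Lambda$ so that $|e-e'|\leq\eps\alpha|A|+\Lambda$ on $D\times B(y_0,LR)\times\R^{m\times d}$. Let $\theta_v'$ be the Cantor density associated with $e'$. We apply Lemma~\ref{lemcomparison}(ii), then Proposition~\ref{propstack}, and then Lemma~\ref{lemcomparison}(i) with the roles of $e$ and $e'$ exchanged. This gives
\[
h_e(x,v,P_v)\leq(1+\eps)^2h_{e'}(x,v,P_v)\leq(1+\eps)^2\theta_v'\leq(1+\eps)^4\theta_v\qquad|D^cv|\text{-a.e.\ in }D.
\]

Suppose instead that $\osc_xe(x_0,y_0)=0$. Choose $D$, $R$ and $\Lambda$ so that
\[
|e(x,y,A)-e(x',y,A)|\leq\eps\alpha|A|+\Lambda\qquad\text{for }x,x'\in D,\ y\in B(y_0,LR)\text{ and all }A.
\]
Lemma~\ref{lemcomparison}(i), applied on $D\cap(D-\tau)$ to $e(\cdot+\tau,\cdot,\cdot)$ and $e$, gives~\eqref{eqtranslation} with $k=(1+\eps)^2$. Proposition~\ref{propslide} completes the proof.
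\end{proof}

\section{Recovery sequences and relaxation}\label{secrecovery}

\subsection{Staircase approximations}
The reverse inequality holds for every coercive integrand.

\begin{proposition}\label{propupper}
Let $e$ be coercive and $u\in\BV(\Omega;\R^m)$. Then $\theta_u\leq h_e(x,u,P_u)$ holds $|D^cu|$-almost everywhere.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemlocality}(ii), applied with bounded maps $T$ and larger and larger balls $O$, we may assume that $u$ is bounded. Let $w$ be a component of $u$ and let $a\in\mathbb Q^m\setminus\{0\}$. Choose a Lebesgue-null Borel set $S$, consisting of approximate continuity points of $u$, with $|Dw|\restrict S=|D^cw|$. For $t\in(0,1)$ define
\[
G_t:=\frac1t\,g_e\Bigl(x,u-\frac t2a,u+\frac t2a,\nu_w\Bigr)\quad\text{on }S,\qquad G_t:=\beta|a|\quad\text{on }\Omega\setminus S.
\]
By~\eqref{eqglip}, $0\leq G_t\leq C|a|$.

For almost every $s\in(0,t)$, all the levels $\sigma\in s+t\Z$ are good. For such $s$, let $w_{t,s}:=\sigma+t/2$ on $\{\sigma<w\leq\sigma+t\}$, $\sigma\in s+t\Z$, and set
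\[
u_{t,s}:=u-aw+aw_{t,s}.
\]
Then $|u_{t,s}-u|\leq|a|t/2$ and
\[
|Du_{t,s}|\leq|D(u-aw)|+|a|t\sum_{\sigma\in s+t\Z}\hH\restrict\Gamma_\sigma,
\]
where only finitely many terms of the sum are non-zero.

At $x\in S\cap\Gamma_\sigma$ the function $w$ has approximate limit $\sigma$, so $w_{t,s}$ jumps from $\sigma-t/2$ to $\sigma+t/2$. Hence, at $\hH$-almost every such $x$, the function $u_{t,s}$ jumps from $u(x)-ta/2$ to $u(x)+ta/2$ in the direction $\nu_w(x)$. We use Corollary~\ref{corstructure} on the sets $S\cap\Gamma_\sigma$ and~\eqref{eqbounds} elsewhere. For every open $U\subset\Omega$, this gives
\[
\lambda_{u_{t,s}}(U)\leq t\sum_{\sigma\in s+t\Z}\int_{U\cap\Gamma_\sigma}G_t\dd\hH+\beta|D(u-aw)|(U)+\Lambda|U|,
\]
with $\Lambda$ independent of $t$, $s$ and $U$.

By~\eqref{eqcoarea}, the mean of the first term over $s\in(0,t)$ is $\int_UG_t\dd|Dw|$. Choose $s=s(t)$ for which this term is at most its mean, and let $t\to0$ along a sequence. Lower semicontinuity and the reverse Fatou Lemma yield
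\[
\lambda_u(U)\leq\int_Uh_e(x,u,a\otimes\nu_w)\dd|D^cw|+\beta|a|\,|Dw|(U\setminus S)+\beta|D(u-aw)|(U)+\Lambda|U|.
\]
Differentiating with respect to $|D^cw|$ and using~\eqref{eqcomponent}, we find
\[
|b|\theta_u\leq h_e(x,u,a\otimes\nu_w)+\beta|b-a|\qquad|D^cw|\text{-a.e.}
\]
Let $a\to b(x)$ through rational vectors, use~\eqref{eqhlip}, and divide by $|b(x)|$. Since $w$ was an arbitrary component of $u$, the claim follows.
\end{proof}

\subsection{Relaxation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By~\eqref{eqgrowth}, the integrand $e_\rho:=f_\rho+C_{\rho/2}$ is coercive with $\kappa=1$ and $\alpha=\rho/2$. It has the same oscillations at infinity as $f$. Moreover,
\[
W_{e_\rho}=W_{f_\rho}+C_{\rho/2},\qquad g_{e_\rho}=g_{f_\rho},\qquad h_{e_\rho}=h_{f_\rho}.
\]
The functions $W_{f_\rho}$, $h_{f_\rho}$ and $g_{f_\rho}$ are therefore Borel. They decrease as $\rho\downarrow0$, so their limits $f^{\mathrm a}$, $f^{\mathrm c}$ and $f^{\mathrm j}$ are Borel too.

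Let $\lambda^\rho$ be the relaxed energy of $e_\rho$, and put $\mathcal G_\rho[u]:=\lambda_u^\rho(\Omega)-C_{\rho/2}|\Omega|$. We claim that
\begin{equation}\label{eqrho}
\Frel[u]=\lim_{\rho\downarrow0}\mathcal G_\rho[u].
\end{equation}
A recovery sequence for $\lambda_u^\rho(\Omega)$ is bounded in $\BV$, so it converges weakly* to $u$. As $f\leq f_\rho$, this gives $\Frel[u]\leq\mathcal G_\rho[u]$. Conversely, a sequence $u_j\wsc u$ in $\W^{1,1}(\Omega;\R^m)$ is bounded in $\BV$, and hence in $\Lp^q$. Therefore
\[
\mathcal G_\rho[u]\leq\liminf_{j\to\infty}\Fcal[u_j]+\rho\sup_j\int_\Omega|u_j|^q+|\nabla u_j|\dd x,
\]
where the supremum is finite. Letting $\rho\to0$ and then taking the infimum over all such sequences proves~\eqref{eqrho}.

Corollary~\ref{corstructure} and Proposition~\ref{propupper} give
\[
\mathcal G_\rho[u]\leq\int_\Omega W_{f_\rho}(x,u,\nabla u)\dd x+\int_\Omega h_{f_\rho}(x,u,P_u)\dd|D^cu|+\int_{\Jcal_u}g_{f_\rho}(x,u^-,u^+,n_u)\dd\hH.
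\]
By Theorem~\ref{thmlower}, equality holds if $(x,u(x))\notin\Sigma_f$ for $|D^cu|$-almost every $x$. All three integrals are finite for each $\rho>0$. The theorem now follows from~\eqref{eqrho} and the Monotone Convergence Theorem.
\end{proof}

\subsection{Identification of the densities}

\begin{lemma}\label{lemidentify}
Let $e$ be coercive with $\osc_xe\equiv\osc_ye\equiv0$. Then $h_e=(\Qc e)^\#$ on rank-one matrices, and $W_e(x,\cdot,\cdot)=\Qc e(x,\cdot,\cdot)$ for almost every $x$.
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)$ and let $e_0(A):=e(x_0,y_0,A)$. Enlarge $\beta$ so that $e_0$ is coercive with constants $\alpha,\beta$. For each $\eps>0$ there are $\delta,M>0$ such that
\begin{equation}\label{eqjoint}
|e(x,y,A)-e_0(A)|\leq\eps\alpha|A|\qquad\text{if }|x-x_0|<\delta,\ |y-y_0|<\delta,\ |A|\geq M.
\end{equation}

\emph{Step 1: The Cantor density.} Apply Lemma~\ref{lemcomparison}(ii) in both directions with $R=\delta/L$, and let $\eps\to0$. This shows that $h_e(x_0,y_0,\cdot)=h_{e_0}(x_0,y_0,\cdot)$. Write this function as $h_0$, and write $g_{e_0}(x,y^-,y^+,\nu)=g_0(y^+-y^-,\nu)$. By scaling and the density of $\Crm_c^\infty$ in $\W^{1,1}_0$, we have $W_{e_0}=\Qc e_0$.

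We use Corollary~\ref{corstructure} for $e_0$, together with lower semicontinuity, on a cube centred at the origin with a face orthogonal to $\nu$. The ramps $a\min\{(tz\cdot\nu)^+,1\}$ converge to $\jj_{0,0,a,\nu}$ as $t\to\infty$. Hence $g_0(a,\nu)\leq(\Qc e_0)^\#(a\otimes\nu)$ for all $a$, and so $h_0\leq(\Qc e_0)^\#$. The staircases $k^{-1}\lfloor ktz\cdot\nu\rfloor a$ converge to $t(a\otimes\nu)z$ as $k\to\infty$. Hence
\[
\Qc e_0(ta\otimes\nu)\leq\Qc e_0(0)+t\liminf_{k\to\infty}k\,g_0(a/k,\nu)\leq\Qc e_0(0)+t\,h_0(a\otimes\nu).
\]
Dividing by $t$ and letting $t\to\infty$ gives $(\Qc e_0)^\#\leq h_0$.

\emph{Step 2: The bulk density.} Let $x_0$ be a Lebesgue point of the map $x\mapsto e(x,\cdot,\cdot)\in\Crm(\{|y|+|A|\leq k\})$ for every $k\in\mathbb N$. Almost every point has this property. After decreasing $\delta$, \eqref{eqjoint} and the continuity of $e(x_0,\cdot,\cdot)$ give
\begin{equation}\label{eqfreeze}
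|e(x,y,A)-e_0(A)|\leq\eps\alpha|A|+\eps+\varpi(x)\qquad\text{for }|x-x_0|<\delta,\ |y-y_0|<\delta\text{ and all }A.
\end{equation}
Here $\varpi\geq0$ satisfies $\int_{B_r}\varpi\dd x=o(r^d)$, where $B_r:=B(x_0,r)$.

Fix $A$ and let $\ell:=\ell_{x_0,y_0,A}$. Testing with $\ell+r\varphi((\cdot-x_0)/r)$ for $\varphi\in\Crm_c^\infty(\bB^d;\R^m)$ and using~\eqref{eqfreeze}, we get
\[
W_e(x_0,y_0,A)\leq(1+\eps)\Qc e_0(A)+\eps.
\]
Conversely, choose $\varphi_r$ admissible for $\mm(\ell,B_r)$ with $E(\varphi_r,B_r)\leq\mm(\ell,B_r)+r^{d+1}=O(r^d)$. Coercivity and the Poincar\'e inequality give $\int_{B_r}|\varphi_r-y_0|\dd x=O(r^{d+1})$. Apply Lemma~\ref{lemtruncation} with $R=\delta/L$, so that $|\{|\varphi_r-y_0|>R\}|=O(r^{d+1})$. For small $r$ the truncated function $\psi_r$ still has trace $\ell$. By~\eqref{eqfreeze},
\[
|B_r|\,\Qc e_0(A)\leq\int_{B_r}e_0(\nabla\psi_r)\dd x\leq(1+\eps)^2\mm(\ell,B_r)+\eps|B_r|+o(r^d).
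\]
Letting $r\to0$ and then $\eps\to0$, we conclude that $W_e(x_0,y_0,A)=\Qc e_0(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(i) Apply Lemma~\ref{lemidentify} to $e_\rho$ for $\rho=1/k$, $k\in\mathbb N$. Exchanging two infima shows that $\inf_\rho\Qc f_\rho=\Qc f$. If $f$ is quasiconvex, then so is $f_\rho$, and $(\Qc f_\rho)^\#=f^\#+\rho|A|$.

(ii) By~\eqref{eqrecession} both oscillations vanish. So~\eqref{eqmain} holds for every $u$, and $f^{\mathrm a}=\Qc f$ by~(i). Fix $x_0\in\Omega$ and let
\[
e_\rho'(y,A):=f^\infty(x_0,y,A)+\rho|A|,
\]
which is coercive with $\kappa=0$. By~\eqref{eqrecession}, for all $\eps$ and $R$, Lemma~\ref{lemcomparison}(ii) applies in both directions to $e_\rho$ and $e_\rho'$ on a small ball around $x_0$. Hence $g_{f_\rho}=g_{e_\rho'}$ and $h_{f_\rho}=h_{e_\rho'}$ at $x=x_0$.

The integrand $e_\rho'$ is independent of $x$ and positively $1$-homogeneous in $A$. Lemma~\ref{lemidentify} and a rescaling to the unit ball therefore give
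\[
h_{e_\rho'}=\Qc e_\rho',\qquad g_{e_\rho'}(x_0,y^-,y^+,\nu)=\inf_\varphi\frac1{\omega_{d-1}}\int_{\bB^d}e_\rho'(\varphi,\nabla\varphi)\dd z,
\]
where $\varphi$ ranges over the functions in $\W^{1,1}(\bB^d;\R^m)$ with trace $\jj_{0,y^-,y^+,\nu}$. Each such $\varphi$ is a strong $\W^{1,1}$ limit of smooth bounded functions with the same trace: project onto a large ball and then apply the Meyers--Serrin construction. The integral is continuous under this convergence, so the infimum may be restricted to smooth bounded $\varphi$. Taking the infimum over $\rho$ and exchanging infima once more, we obtain $f^{\mathrm c}=\Qc(f^\infty)$ and $f^{\mathrm j}=K_f$.
\end{proof}

\end{document}
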